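\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={470pt,700pt},centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\p}{\partial}
\newcommand{\vev}[1]{\big\langle #1\big\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bfseries Soft gluon currents and Knizhnik-Zamolodchikov equations\\
beyond the MHV sector\par}
\vspace{10mm}
\textbf{Abstract}\vspace{4mm}\par
\begin{minipage}{14.7cm}
The Sugawara construction for soft gluon currents leads to Knizhnik-Zamolodchikov equations which hold for MHV amplitudes but fail at NMHV. We construct such equations for every helicity sector of tree-level Yang-Mills theory. For each $k$ we give an explicit descendant of a positive helicity gluon which decouples from the N$^k$MHV amplitudes of all multiplicities. It is linear in $L_{-1}$ and is built from determinants of modes generated by the leading and sub-leading soft currents. For NMHV amplitudes there is also a three-term equation at level five. Both results extend to every leg of the $\mathcal N=4$ superamplitudes. Finally, by examining multi-particle poles, we show that the $L_{-1}$ term does not vanish by itself and that the $k$-th descendant decouples precisely from the sectors of MHV degree at most $k$.
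\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

When a gluon of positive helicity becomes soft, a tree-level amplitude behaves like a correlation function on the sphere at null infinity with an insertion of a level-zero Kac-Moody current \cite{Strominger,HMS}. For maximally helicity violating (MHV) amplitudes the appearance of a current algebra goes back to Nair \cite{Nair}. In a Wess-Zumino-Witten model the currents also generate translations, through the Sugawara construction, and the resulting Knizhnik-Zamolodchikov (KZ) equations \cite{KZ} govern the position dependence of the correlators. One would like to know whether the soft currents do the same for amplitudes.

McLoughlin and Nandan \cite{MN} built the Sugawara tensor from double-soft limits. They checked its KZ equation up to seven points for the positive helicity legs of MHV amplitudes, with the momentum delta function removed, and observed that it fails for the six-point NMHV amplitude. The Sugawara tensor was studied further in \cite{FFST}. Banerjee and Ghosh \cite{BG} found the equation obeyed by the full MHV amplitude, which has an extra term from the sub-leading soft current, and explained it as the decoupling of a null state. Their equation has been extended to negative helicity legs and superamplitudes \cite{HRSV,Revisited}, placed in a tower of equations \cite{HP}, and related to the all-order operator product expansion (OPE) \cite{ABCS,RSSW}; see \cite{Zhu} for a recent review. All of these results concern the MHV sector. KZ-type null states were also derived in \cite{AllS} for a family of theories defined by a truncation of the OPE. To our knowledge none has been found for the non-MHV sectors of Yang-Mills theory, where multi-particle poles obstruct the usual OPE arguments \cite{RSSW}.

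Here we construct such null states in all of these sectors. We write $\lambda_i=(1,z_i)$ and $\mu_i=\p/\p\lt_i$, single out a leg $m$, and define for $\ell\neq m$
\begin{equation}\label{eq:wY}
w_\ell=\frac1{z_\ell-z_m}~,\qquad Y_\ell=\frac{\mu_\ell-\mu_m}{z_\ell-z_m}~.
\end{equation}
For a polynomial $\phi(w,Y)$ and colour algebra $\mathfrak{su}(N)$ we set
\begin{equation}\label{eq:modes}
S^a[\phi]=\sum_{\ell\neq m}T^a_\ell\,\phi(w_\ell,Y_\ell)~,\qquad
H[\phi]=-\frac1N\,T_m^a\,S^a[\phi]~.
\end{equation}
The $S^a[\phi]$ are modes of the soft current algebra acting on leg $m$. With $\p_z\equiv\p/\p z_m$, the KZ operator of \cite{MN} is $\p_z-H[w]$.

Let $\cA_{n,k}$ be the colour-dressed N$^k$MHV tree amplitude, including its delta function. For NMHV amplitudes of any multiplicity we find
\begin{equation}\label{eq:NMHV}
\Big(\,|y^2,w,y,1|\,\big(\p_z-H[w]\big)+|wy,w,y,1|\,H[y]-|y^2,wy,y,1|\,\Big)\,\cA_{n,1}=0~.
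\end{equation}
Here $y=\kappa\cdot Y$, the spinor $\kappa$ is set to $\lt_m$ after all derivatives have acted, and
\begin{equation}\label{eq:bracket}
|\phi_1,\phi_2,\phi_3,\phi_4|=\sum_{\pi\in S_4}{\rm sgn}(\pi)\,
S^{a_1}[\phi_{\pi(1)}]\,S^{a_2}[\phi_{\pi(2)}]\,S^{a_3}[\phi_{\pi(3)}]\,S^{a_4}[\phi_{\pi(4)}]
\end{equation}
with arbitrary adjoint indices $a_1,\dots,a_4$.

Our main result covers every $k\geq1$. With $r=\max(3,k)$, we define in Sec.~\ref{sec:def} an operator
\begin{equation}\label{eq:Kintro}
\cK_k=D^2\,\p_z-(\text{terms without }\p_z)~,
\end{equation}
where $D$ is a determinant of soft modes of size $2r(k+1)$ and the other terms are given explicitly by similar determinants. For every $N\geq2$ it has the following properties.
\begin{itemize}
\item[(i)] It annihilates the sectors up to N$^k$MHV: $\cK_k\,\cA_{n,k'}=0$ for all $k'\leq k$ and all $n$.
\item[(ii)] Its derivative term does not vanish separately: $D^2\p_z\cA_{n,k}\neq0$ for all $n>2r(k+1)$.
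\item[(iii)] It annihilates no higher sector: $\cK_k\,\cA_{n,k'}\neq0$ for all $k'>k$ and $n>2r(k'+1)$.
\end{itemize}
Both \eqref{eq:NMHV} and (i) hold for each positive helicity leg in pure Yang-Mills theory and for each leg in $\mathcal N=4$ super-Yang-Mills theory. Any single tree amplitude satisfies many differential equations. What makes these ones null-state equations is that the same polynomial in the modes works for every $n$ and every choice of the other legs.

We derive the equations from the connected twistor-string formula \cite{Witten,RSV}, in which an N$^k$MHV amplitude is an integral over curves that cover the sphere at null infinity $k+1$ times. The ordinary KZ equation holds on the curve, and the problem is to rewrite it in terms of operators on the sphere. The closest earlier work is that of Adamo \textit{et al} \cite{ABCS}, who obtained the MHV null states from the twistor string when the curve and the sphere coincide. We also use Witten's idea \cite{Witten} that a determinant which vanishes for points on a curve becomes a differential operator in momentum space. His operators constrain the support of the amplitude in twistor space and contain no $\p_z$. The new step is to use the cofactors of such determinants to recover the tangent to the curve and the kernel of its KZ equation.

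\section{Soft currents and gluon amplitudes}

\subsection{Modes of the soft currents}

It is economical to work with $\mathcal N=4$ superamplitudes, with $0\leq k\leq n-4$. We collect the dotted spinor and the Grassmann variables of leg $i$ into $\lt_{iA}$, where $A$ takes two even values, denoted $\alpha$, and four odd values. We write $\lt\cdot\mu=\lt_A\mu^A$. The positive helicity gluon is the component in which the odd variables vanish. The adjoint generators are $(T^a)_{bc}=-if^{abc}$, normalised by $T^aT^a=2N$. All equations are understood at generic kinematics, so we keep derivatives of the momentum delta function but no contact terms supported on the poles of the amplitude.

Up to a common sign, the leading and sub-leading soft theorems \cite{HMS,Casali} insert the currents
\begin{equation}
J^a(z)=\sum_i\frac{T_i^a}{z-z_i}~,\qquad J^{aA}_{\rm sub}(z)=\sum_i\frac{T_i^a\,\mu_i^A}{z-z_i}~,
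\end{equation}
where the odd components of $J_{\rm sub}$ describe soft gluinos. The terms of order $(z-z_m)^0$ are the level-one modes acting on leg $m$, and
\begin{equation}
S^a[w]=-J^a_{-1}~,\qquad S^a[Y^A]=\mu_m^A\,J^a_{-1}-J^{aA}_{{\rm sub},-1}~.
\end{equation}
The operators \eqref{eq:wY} commute among themselves in the graded sense, so
\begin{equation}
\big[S^a[\phi],S^b[\psi]\big\}=if^{abc}\,S^c[\phi\psi]~.
\end{equation}
Thus every $S^a[\phi]$ is a combination of the global colour rotation $S^a[1]$ and nested commutators of level-one modes. These are the modes of the soft algebra \cite{GHPS} which appear in the all-order MHV OPE \cite{ABCS,RSSW}. The level of $S^a[\phi]$ is the degree of $\phi$, and $\p_z$ represents $L_{-1}$. We call a descendant null in a sector if the corresponding operator annihilates all amplitudes of that sector.

\subsection{Amplitudes as integrals over curves}

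Let $\lambda^{(1)}(\sigma)$, $\lambda^{(2)}(\sigma)$ and $\hat\mu^A(\sigma)$ be polynomials of degree at most $k+1$, and put $z(\sigma)=\lambda^{(2)}/\lambda^{(1)}$ and $\mu(\sigma)=\hat\mu/\lambda^{(1)}$. We define
\begin{equation}\label{eq:vev}
\vev{X}=\int\frac{d\lambda\,d\hat\mu\,d^n\sigma}{{\rm vol}\,GL(2)}~X\,\prod_{i=1}^n\delta\big(z_i-z(\sigma_i)\big)\,e^{\lt_i\cdot\mu(\sigma_i)}~,
\end{equation}
where $d\lambda\,d\hat\mu$ is the flat measure on the coefficients. The formula of Witten and of Roiban, Spradlin and Volovich \cite{Witten,RSV}, proved in \cite{Skinner}, states that up to a constant
\begin{equation}\label{eq:RSVW}
\cA_{n,k}=\vev{\cI}~,\qquad
\cI=\sum_{\pi\in S_n/Z_n}\frac{\Tr(T^{a_{\pi(1)}}\cdots T^{a_{\pi(n)}})}{(\sigma_{\pi(1)}-\sigma_{\pi(2)})\cdots(\sigma_{\pi(n)}-\sigma_{\pi(1)})}~,
\end{equation}
with traces in the fundamental representation. As usual, the $\hat\mu$ integrals stand for delta functions imposing $\sum_i\sigma_i^p\lt_i/\lambda^{(1)}(\sigma_i)=0$ for $0\leq p\leq k+1$, and polynomial insertions of $\hat\mu$ stand for their derivatives. The bosonic delta functions are holomorphic, so the integral is a sum of residues at the solutions of the constraints. We fix the $GL(2)$ freedom without fixing $\sigma_m$.

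We will use two properties of \eqref{eq:vev}. First, multiplication by $z_i$ inserts $z(\sigma_i)$ and the derivative $\mu_i$ inserts $\mu(\sigma_i)$. Hence $w_\ell$ and $Y_\ell$ insert the values at $\sigma_\ell$ of
\begin{equation}
w(\sigma)=\frac{\lambda^{(1)}(\sigma)}{\Lambda(\sigma)}~,\qquad
Y(\sigma)=\frac{\hat\mu(\sigma)-\mu(\sigma_m)\lambda^{(1)}(\sigma)}{\Lambda(\sigma)}~,\qquad
\Lambda=\lambda^{(2)}-z(\sigma_m)\,\lambda^{(1)}~.
\end{equation}
For a generic curve $\Lambda$ has $k+1$ simple zeros, namely $\sigma_m$ and $k$ others. The function $w$ has simple poles at all of them. The function $Y$ has at most simple poles at the other $k$ zeros and is regular at $\sigma_m$, where its value is the slope of the curve,
\begin{equation}
v^A=Y^A(\sigma_m)=\mu'^A/z'~.
\end{equation}
Here and below primes denote $\sigma$-derivatives evaluated at $\sigma_m$.

Second, $\p_z$ acts only on $\delta(z_m-z(\sigma_m))$, where it equals $-(1/z')\,\p_{\sigma_m}$. Integrating by parts gives
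\begin{equation}\label{eq:ibp}
\p_z\vev{X}=\vev{\p_{\sigma_m}(X/z')+(\lt_m\cdot v)\,X}~.
\end{equation}
Division by $z'$ is allowed for the following reason. The constraints are linear in the $\lt_i$, so the solutions for all bosonic kinematics form a vector bundle over the irreducible space of $(\sigma_i,\lambda(\sigma))$ modulo $GL(2)$. Its dimension is $3n-4$, the same as that of the kinematic space. A proper subvariety such as $z'=0$ therefore contains no solution for generic kinematics.

\section{Sugawara construction beyond MHV}

\subsection{The KZ equation on the curve}

The factor $\cI$ is a correlator of level-zero currents and obeys the standard KZ equation. We recall the short proof. Let $X^a=\sum_{\ell\neq m}T^a_\ell/(\sigma_m-\sigma_\ell)$, which satisfies $[X^a,X^b]=-if^{abc}\p_{\sigma_m}X^c$. Partial fractions in $\sigma_m$ give $\cI^a=-X^a\hat\cI$, where $a$ is the colour of leg $m$ and $\hat\cI$ is the same factor with that leg omitted. Therefore
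\begin{equation}
\big(T_m^bX^b\,\cI\big)^a=-\tfrac i2f^{abc}\,[X^b,X^c]\,\hat\cI=N\,\p_{\sigma_m}\cI^a~.
\end{equation}
Inside the integral we may apply $H$ to any function of $\sigma$, by evaluating that function at the $\sigma_\ell$. The last equation and colour conservation then read
\begin{equation}\label{eq:wsKZ}
H\Big[\frac1{\sigma-\sigma_m}\Big]\cI=\p_{\sigma_m}\cI~,\qquad H[1]\,\cI=2\,\cI~.
\end{equation}
The combination which appears in \eqref{eq:ibp} is thus
\begin{equation}\label{eq:F}
\p_{\sigma_m}(\cI/z')=H[F]\,\cI~,\qquad F(\sigma)=\frac1{z'\,(\sigma-\sigma_m)}-\frac{z''}{2z'^2}~.
\end{equation}
Expanding $w$ about $\sigma_m$ shows that $F$ is the unique function whose only pole is at $\sigma_m$ and which behaves there as $F=w+O(1/w)$.

Now let $C$ be any polynomial in the $w_\ell$ and $Y_\ell$ whose coefficients are colour matrices. We apply \eqref{eq:ibp} to $X=C\cI$. The derivative $(1/z')\p_{\sigma_m}$ acts on $C$ through both $z_m$ and $\mu_m$. The first contribution is $\p_zC$, which cancels the same term in $\p_z(C\cA)=(\p_zC)\cA+C\p_z\cA$. We are left with
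\begin{equation}\label{eq:master}
C\,\p_z\cA_{n,k}=\vev{\big(C\,H[F]+(\lt_m\cdot v)\,C+\delta C\big)\,\cI}~,
\end{equation}
where $\delta$ is the derivation defined by $\delta w_\ell=0$ and $\delta Y^A_\ell=-v^Aw_\ell$.

For MHV amplitudes $F=w$ and $Y=v$, so $C=1$ gives the equation of \cite{BG},
\begin{equation}\label{eq:BG}
\big(\p_z-H[w]-\tfrac12\lt_{mA}H[Y^A]\big)\cA_{n,0}=0~.
\end{equation}
For $k\geq1$ both identities fail, because $w$ and $Y$ have poles on the other sheets of the curve. In particular the operator $L'_{-1}=\p_z-H[w]$, which measures the failure of the Sugawara construction in \cite{MN}, inserts $H[F-w]+\lt_m\cdot v$. To obtain a closed equation we must choose $C$ so that the right-hand side of \eqref{eq:master} can be written in terms of soft modes.

\subsection{NMHV amplitudes}\label{sec:NMHV}

For $k=1$ the polynomial $\Lambda$ has a single further zero $\bar\sigma$. Let $y=\kappa\cdot Y$ and $y_0=\kappa\cdot v$, where $\kappa_A$ is for now a constant of the same parity as $\lt_A$. The functions $y-y_0$ and $F-w$ both vanish at $\sigma_m$ and have only a simple pole at $\bar\sigma$. They are therefore proportional,
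\begin{equation}\label{eq:Fconic}
\beta F=\beta w+y-y_0~,
\end{equation}
with $\beta$ independent of $\sigma$ and generically non-zero. The product $(y-y_0)F$ also has only a simple pole at $\bar\sigma$, so it is a linear combination of $1$ and $y$. Together with \eqref{eq:Fconic} this gives the equation of a conic,
\begin{equation}\label{eq:conic}
y^2=-\beta\,wy+\beta y_0\,w+\gamma_1\,y+\gamma_0~,
\end{equation}
for some $\gamma_0$ and $\gamma_1$ independent of $\sigma$.

Expanding the modes in \eqref{eq:bracket} gives
\begin{equation}\label{eq:bracket2}
|\phi_1,\phi_2,\phi_3,\phi_4|=\sum_{\ell_1,\dots,\ell_4\neq m}T^{a_1}_{\ell_1}T^{a_2}_{\ell_2}T^{a_3}_{\ell_3}T^{a_4}_{\ell_4}\,\det\big[\phi_j(w_{\ell_i},Y_{\ell_i})\big]~,
\end{equation}
so we may perform column operations on the bracket. Consider
\begin{equation}
C_1=|wy,w,y,1|~,\qquad C_2=-|y^2,w,y,1|~,\qquad C_3=|y^2,wy,y,1|~.
\end{equation}
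Substituting \eqref{eq:conic} for the first column shows that inside the integral
\begin{equation}\label{eq:cof}
C_2=\beta\,C_1~,\qquad C_3=-y_0\,C_2~.
\end{equation}
Furthermore $\delta y=-y_0w$ and $\delta(y^2)=-2y_0\,wy$. The variation of the third column of $C_2$ is proportional to the second column and drops out, so
\begin{equation}\label{eq:dC}
\delta C_2=2y_0\,C_1~.
\end{equation}
On the other hand \eqref{eq:wsKZ}, \eqref{eq:Fconic} and \eqref{eq:cof} give
\begin{equation}\label{eq:CHF}
C_2\,H[F]\,\cI=\big(C_2\,H[w]+C_1\,H[y]-2y_0\,C_1\big)\,\cI~.
\end{equation}
When \eqref{eq:dC} and \eqref{eq:CHF} are inserted in \eqref{eq:master}, the terms $2y_0C_1$ cancel:
\begin{equation}
C_2\,\p_z\cA_{n,1}=\big(C_2\,H[w]+C_1\,H[y]\big)\cA_{n,1}+\vev{(\lt_m\cdot v)\,C_2\,\cI}~.
\end{equation}
On setting $\kappa=\lt_m$ the last term becomes $-C_3\cA_{n,1}$, and we obtain \eqref{eq:NMHV}. If leg $m$ is a positive helicity gluon the odd components of $\kappa$ vanish, and the equation acts on each pure gluon amplitude separately.

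\paragraph{Colour-ordered form:}
The derivation applies equally to a single determinant in \eqref{eq:bracket2}. Moreover a single Parke-Taylor factor satisfies \eqref{eq:wsKZ} with $H[\phi]$ replaced by $\phi_{m-1}+\phi_{m+1}$. For any four legs $\ell_1,\dots,\ell_4$ other than $m$, the colour-ordered NMHV amplitude therefore obeys
\begin{equation}\label{eq:ordered}
\Big(|y^2,w,y,1|\,(\p_z-w_{m-1}-w_{m+1})+|wy,w,y,1|\,(y_{m-1}+y_{m+1})-|y^2,wy,y,1|\Big)A_{n,1}=0~,
\end{equation}
where the brackets are now ordinary $4\times4$ determinants evaluated on those legs. This is the NMHV counterpart of the MHV equation $(\p_z-w_{m-1}-w_{m+1}-y_\ell)A_{n,0}=0$ of \cite{HRSV}.

\section{Knizhnik-Zamolodchikov equations for all helicity sectors}

For larger $k$ the kernel $F$ is in general no longer linear in $w$ and $Y$. We will show that it is a polynomial of bounded degree, and that its coefficients and the slope $v$ solve linear systems with a common matrix.

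\subsection{The null state}\label{sec:def}

Fix $k\geq1$, let $r=\max(3,k)$, and write $s$ and $t$ for the two even components of $Y$. For $1\leq i\leq r$ and $0\leq j\leq k-1$ we define
\begin{equation}
E_{ij}=\begin{cases}s^j\,t^{i-j}~,&j\leq i~,\\ s^i\,w^{j-i}~,&j>i~.\end{cases}
\end{equation}
These monomials have degree at most $r$, vanish at $s=t=0$, and reduce to $w^jt^i$ when $s=wt$. We also set
\begin{equation}
B^-=\{1,w,\dots,w^{r-2}\}\cup\{E_{ij}\}~,\qquad B=B^-\cup\{w^{r-1},w^r\}~,\qquad G=w^{r-1}+t^r~,
\end{equation}
so that $B$ has $r(k+1)+1$ elements. The polynomials $Gb$ with $b\in B$, together with the elements of $B^-$, form a list $\phi_1,\dots,\phi_M$ of length
\begin{equation}
M=2r(k+1)~.
\end{equation}

Choose an $\mathfrak{su}(2)$ subalgebra of the colour algebra, with Cartan generator $h$ and ladder generators $\tau_\pm$. The modes of colour $h$ commute, so we can form
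\begin{equation}\label{eq:D}
D=\det\Big(S^h[w^i\phi_j]\Big)_{i,j=1}^M~.
\end{equation}
Let $D(\phi_j\to\psi)$ be the same determinant with the member $\phi_j$ of the list replaced by $\psi$. We define
\begin{equation}\label{eq:VG}
V^A=D\big(G\to w^{r-1}Y^A\big)~,\qquad
\Gamma=\sum_{b\in B}D\big(Gb\to w^r\big)\,H[b]~,\qquad
D_\alpha=-\sum_{j=1}^MD\Big(\phi_j\to w\frac{\p\phi_j}{\p Y^\alpha}\Big)~.
\end{equation}
The operator announced in \eqref{eq:Kintro} is
\begin{equation}\label{eq:K}
\cK_k=D^2\,\p_z-D\,\Gamma-\lt_{mA}\,D\,V^A-2\,V^\alpha D_\alpha~,
\end{equation}
with the factors ordered as written. Odd modes occur only in the third term, where they multiply the odd variables of leg $m$. For a positive helicity gluon they drop out, and $\cK_k$ acts within pure Yang-Mills theory.

\subsection{Decoupling}

We now prove property (i), starting with a generic curve of degree $k+1$. Let $\cF_r$ be the space of rational functions of $\sigma$ whose only poles are at the zeros of $\Lambda$ and have order at most $r$. Multiplication by $\Lambda^r$ identifies it with the polynomials of degree at most $r(k+1)$. It contains every polynomial of degree at most $r$ in $w$ and $Y$.

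\paragraph{$B$ is a basis of $\cF_r$:}
The set $B$ has the right number of elements. It is linearly independent when the determinant of the coefficients of the polynomials $\Lambda^rb$ is non-zero. This determinant is a rational function of the curve and of $\sigma_m$, regular wherever $\lambda^{(1)}(\sigma_m)\neq0$, so one example suffices. Take $\sigma_m=0$ and the monomial curve
\begin{equation}
\lambda^{(1)}=1~,\qquad\lambda^{(2)}=\sigma~,\qquad\hat\mu^\alpha=(\sigma^k,\sigma^{k+1})~.
\end{equation}
Then $\Lambda=\sigma$, $w=1/\sigma$, $t=\sigma^k$ and $s=wt$, so $E_{ij}=\sigma^{ik-j}$. The polynomials $\Lambda^rb$ run exactly once through $1,\sigma,\dots,\sigma^{r(k+1)}$, as required.\footnote{That polynomials of this degree span $\cF_r$ is a case of the classical regularity bound for projective curves \cite{GLP}. We need the explicit basis.}

\paragraph{Expansions of $F$ and $v$:}
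We use $1/w$ as a local coordinate near $\sigma_m$. The functions $s$ and $t$ are regular there, and no element of $B^-$ contains $w$ to a power greater than $r-2$. Since $B$ is a basis, an element of $\cF_r$ lies in the span of $B^-$ if and only if it is $O(w^{r-2})$ near $\sigma_m$.

Because $r\geq3$ we have $G=w^{r-1}\big(1+O(w^{-2})\big)$. The function $F=w+O(1/w)$ has no other poles, so $GF$ belongs to $\cF_r$ and equals $w^r+O(w^{r-2})$. Similarly $w^{r-1}Y^A-v^AG$ belongs to $\cF_r$ and is $O(w^{r-2})$. Writing $F=\sum_{b\in B}F_b\,b$, we conclude that on the curve
\begin{equation}\label{eq:expand}
w^r-\sum_{b\in B}F_b\,Gb~\in~\spn B^-~,\qquad w^{r-1}Y^A-v^A\,G~\in~\spn B^-~.
\end{equation}
For odd $A$ the coefficients in the second relation are Grassmann odd.

\paragraph{The equation for $k'=k$:}
The relations \eqref{eq:expand} hold at every $\sigma_\ell$ with coefficients independent of $\ell$. They therefore hold among the columns of the determinants in \eqref{eq:VG}, and multilinearity gives
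\begin{equation}\label{eq:cramer}
D(Gb\to w^r)=F_b\,D~,\qquad\text{hence}\qquad \Gamma=D\,H[F]~,\qquad\text{and}\qquad V^A=v^AD~.
\end{equation}
The last two identities are polynomial in the coefficients of $\hat\mu$ and rational in the other variables. They thus hold identically and may be used inside \eqref{eq:vev}. By the definition of $D_\alpha$ we have $\delta D=v^\alpha D_\alpha$, so $\delta(D^2)=2V^\alpha D_\alpha$. Taking $C=D^2$ in \eqref{eq:master} now gives
\begin{equation}
D^2\,\p_z\cA_{n,k}=\vev{\big(D\,\Gamma+\lt_{mA}\,D\,V^A+2\,V^\alpha D_\alpha\big)\,\cI}~,
\end{equation}
which is $\cK_k\,\cA_{n,k}=0$.

\paragraph{The equation for $k'<k$:}
The $\phi_j$ and $w^{r-1}Y^\alpha$ have degree at most $2r$. On a curve of degree $k'+1$ they lie in a space of dimension $2r(k'+1)+1<M$, so $D$ and $V^\alpha$ vanish there. After applying \eqref{eq:master} with $C=D^2$, every term of $\cK_k\,\cA_{n,k'}$ contains one of these factors. This completes the proof of (i).

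\section{Multi-particle poles}

A determinantal identity can be empty, since its coefficients may already annihilate the amplitude, as they do for $k'<k$. To prove (ii) and (iii) we examine the most singular terms at a simultaneous multi-particle pole. Such poles correspond to curves which have broken into intersecting lines \cite{GMN,Skinner}, but the argument needs only tree-level factorisation.

\subsection{Leading singularities of derivatives}\label{sec:symbol}

Let $k'\geq k$ and $n>2r(k'+1)$. We divide the legs into a set $L_0$ containing $m$ and sets $L_1,\dots,L_{k'}$ of $2r$ legs each. In each of the $k'+1$ sets we give $r$ legs the colour $\tau_+$ and $r$ legs the colour $\tau_-$. Leg $m$ and any remaining legs of $L_0$ have colour $h$. On this component $T^h_\ell$ is a number $q_\ell$, which is non-zero exactly for the legs of colour $\tau_\pm$. All legs are gluons, and the negative helicity ones are two legs of $L_0$ other than $m$ and one leg of each other set.

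Let $P$ be the total momentum and $P_e$ the momentum of $L_e$ for $e\geq1$. Put $u_e=P_e^2$, and let $Z$ be the locus $P=u_1=\dots=u_{k'}=0$. On $Z$ the $P_e$ are independent null vectors, and the momenta in each set are constrained only by their sum. No other propagator is therefore singular at a generic point of $Z$, and near such a point
\begin{equation}\label{eq:pole}
\cA_{n,k'}=\delta^4(P)\Big(\frac{R}{u_1\cdots u_{k'}}+\text{terms regular in at least one }u_e\Big)~.
\end{equation}

\paragraph{The residue:}
Amplitudes with a single negative helicity vanish at generic kinematics, so only one assignment of internal helicities contributes. Thus $R$ is a product of $k'+1$ colour-dressed MHV amplitudes. Such an amplitude is non-zero if one of the traces $\Tr([\dots[[T_1,T_2],T_3],\dots,T_{p-1}]\,T_p)$ is non-zero, because these are iterated residues of its Parke-Taylor sum. For $e\geq1$ every nested commutator of the colours in $L_e$ is a multiple of $h$, and alternating $\tau_+$ with $\tau_-$ gives a non-zero multiple. The internal lines therefore have colour $h$. For $L_0$ we obtain a non-zero trace by starting with $\tau_+$, commuting with all the copies of $h$, and then alternating again. Hence $R\neq0$.

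\paragraph{A necessary condition:}
We use $P$ and the $u_e$ as part of a local coordinate system. Terms regular in some $u_e$ remain so when a differential operator acts on them. Modulo such terms, any derivative of \eqref{eq:pole} has a unique expansion in the $P$- and $u$-derivatives of $\delta^4(P)/(u_1\cdots u_{k'})$, with coefficients that are functions on $Z$. For an operator of order $p$, terms with $p$ derivatives arise only when its highest-order part acts entirely on this singular factor. Suppose that part is diagonal in our colour basis. These terms are then $R$ times the coefficients of the polynomial in $(v_0,v,\xi_e)$ obtained by replacing each derivative with the corresponding component of the gradient of
\begin{equation}\label{eq:phase}
\sum_i\lt_i\cdot(v_0+z_iv)+\sum_e\xi_e\,u_e~.
\end{equation}
Here the two spinors $v_0$ and $v$ are conjugate to the components of $P$. If the operator annihilates the amplitude, this polynomial must vanish at every generic point of $Z$.

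Write $P_e=\lambda_e\lt_e$ with $\lambda_e=(1,\zeta_e)$. The gradient of \eqref{eq:phase} replaces $\p_z$ by $\lt_m\cdot v$. It replaces $\mu_i$ by $v_0+z_iv$, with an additional term proportional to $\xi_e(z_i-\zeta_e)\lt_e$ if $i\in L_e$. In the variables \eqref{eq:wY} this reads
\begin{equation}\label{eq:comb}
Y_\ell=v\quad(\ell\in L_0)~,\qquad Y_\ell=v+\rho_e\,(w_\ell-\omega_e)\quad(\ell\in L_e)~,
\end{equation}
where $\omega_e=1/(\zeta_e-z_m)$ and $\rho_e\propto\xi_e\lt_e$. We call this configuration a comb: the legs of $L_0$ lie on a line, the spine, and those of each $L_e$ lie on a tooth which meets it. The parameters $v$, $\rho_e$, $\omega_e$, $w_\ell$ and $\lt_m$ take arbitrary generic values, since the momentum constraint on each set can be solved for two of its spinors $\lt_\ell$ with $\ell\neq m$.

The gluon amplitude is homogeneous under a common rescaling of the $\lt_i$. If an operator annihilates it, so does each homogeneous part of that operator. The part of $\cK_k$ which lowers the degree by $p$ is
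\begin{equation}
[D^2]_p\,\p_z-\lt_{m\alpha}\,[DV^\alpha]_{p+1}+(\text{terms of order at most }p)~,
\end{equation}
where $[\,\cdot\,]_p$ denotes the part of degree $p$ in the $\mu_i$. The displayed terms are diagonal in colour. We apply the necessary condition to each part, sum over $p$, and use the freedom in $\lt_m$. This gives
\begin{align}
D^2\p_z\cA_{n,k'}=0\quad&\Longrightarrow\quad D=0~\text{ on all combs}~,\label{eq:imp1}\\
\cK_k\,\cA_{n,k'}=0\quad&\Longrightarrow\quad D\,(V^\alpha-v^\alpha D)=0~\text{ on all combs}~.\label{eq:imp2}
\end{align}

\subsection{The determinants on a comb}

Both $D$ and $V^\alpha-v^\alpha D$ are polynomials in the parameters of \eqref{eq:comb}. It remains to show that the first is non-zero for $k'\geq k$, and that the second is non-zero for some $\alpha$ when $k'>k$.

Every entry of \eqref{eq:D} contains a positive power of $w$, so setting $w_\ell=0$ removes leg $\ell$ from these polynomials. We do this for all but $M$ of the charged legs and call the remaining ones active. The determinants then factorise, for example
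\begin{equation}\label{eq:factor}
D=\det\big[q_\ell\,w_\ell^i\big]\,\det\big[\phi_j(w_\ell,Y_\ell)\big]~,
\end{equation}
with $\ell$ running over the active legs. The first factor is of Vandermonde type and is a non-zero polynomial. It is enough to test the second factor on a limit of combs. We take $v=0$ and, for $e\leq k$, put $\rho_e=(\omega_e,1)/\epsilon$ and $w_\ell=\omega_e+\epsilon\,t_\ell$ with distinct $\omega_e$. As $\epsilon\to0$ the lines become
\begin{equation}\label{eq:limit}
\text{spine:}\quad s=t=0~,\qquad\qquad\text{tooth }e\text{:}\quad w=\omega_e~,\quad s=\omega_e\,t~.
\end{equation}
The $E_{ij}$ vanish on the spine and equal $\omega_e^j\,t^i$ on tooth $e$.

\paragraph{Property (ii):}
Take $2r$ active legs at distinct points of the spine, and $2r$ at distinct points with $t\neq0$ on each of the first $k$ teeth. If the second factor in \eqref{eq:factor} vanished, there would be $\psi\in\spn B$ and $\chi\in\spn B^-$, not both zero, such that $G\psi+\chi$ vanishes at all of these points.

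On the spine $G\psi+\chi=w^{r-1}\psi+\chi$ has degree at most $2r-1$ in $w$, so it vanishes identically. Since $\chi$ has degree at most $r-2$ there, both $\psi$ and $\chi$ vanish on the spine. They are thus combinations of the $E_{ij}$ alone.

On tooth $e$ they are then polynomials in $t$ of degree at most $r$ without constant term. The polynomial $(\omega_e^{r-1}+t^r)\psi+\chi$ has degree at most $2r$ and has $2r+1$ zeros, counting $t=0$, so it vanishes. If $\psi$ were non-zero on the tooth, the first term would have degree greater than $r$ and could not cancel $\chi$. So $\psi$ and $\chi$ vanish on all $k$ teeth.

For each $i$, the coefficient of $t^i$ in either of them is a polynomial of degree at most $k-1$ in $\omega_e$ with $k$ distinct zeros. Hence $\psi=\chi=0$, a contradiction. This shows that $D\neq0$ for all $k'\geq k$, and \eqref{eq:imp1} gives (ii).

\paragraph{Property (iii):}
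Let $k'>k$ and consider the $t$-component of $V^\alpha-v^\alpha D$, which at $v=0$ is $D(G\to w^{r-1}t)$. Choose numbers $c_j$ such that $\sum_{j=0}^{k-1}c_j\,\omega_e^j=\omega_e^{r-1}$ for $e=1,\dots,k$. Then
\begin{equation}
Q=w^{r-1}t-\sum_{j=0}^{k-1}c_j\,E_{1j}
\end{equation}
is a non-zero polynomial which vanishes on all the lines \eqref{eq:limit}. Column operations give $D(G\to w^{r-1}t)=D(G\to Q)$.

For the points used above the matrix $[\phi_j(w_\ell,Y_\ell)]$ is invertible, so some active leg has a non-zero cofactor in the column of $G$. We replace that leg by a leg of $L_{k+1}$. The parameters of its tooth are free, so it can be placed at a point where $Q\neq0$. The column of $Q$ then has exactly one non-zero entry, and the cofactor of that entry is non-zero. Thus $V^\alpha-v^\alpha D$ is a non-zero polynomial. Its product with $D$ is also non-zero, and \eqref{eq:imp2} gives (iii).

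\paragraph{The six-point NMHV amplitude:}
The argument of Sec.~\ref{sec:symbol} also shows that the three-term equation is non-trivial at six points, where the failure was first seen in \cite{MN}. Take the colour-ordered amplitude $A(1^-2^-3^-4^+5^+6^+)$ with $m=6$, $L_0=\{6,1,2\}$ and $L_1=\{3,4,5\}$, and evaluate the determinants in \eqref{eq:ordered} on legs $1,2,3,4$. On the comb $y_1=y_2$, and
\begin{equation}
|y^2,w,y,1|=\pm(w_1-w_2)(y_1-y_3)(y_1-y_4)(y_3-y_4)\neq0~.
\end{equation}
The $\p_z$ term of \eqref{eq:ordered} therefore does not vanish by itself. For $N\geq6$ the same follows for \eqref{eq:NMHV}. To see this, give the legs the colours of the matrix units $e_{12},e_{23},\dots,e_{61}$, so that a single ordering survives. The charges of legs $1,\dots,5$ are linearly independent, so $a_1,\dots,a_4$ can be chosen in the Cartan subalgebra to select a single determinant in \eqref{eq:bracket2}.

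\subsection{Comments on the equations}

In each sector the soft currents determine $L_{-1}$ up to the factor $D^2$, and the Sugawara term $H[w]$ is replaced by the ratio $\Gamma/D$. In this sense the Sugawara construction extends to all helicity sectors at tree level.

We do not claim that $\cK_k$ is the shortest such operator, or that the state it creates is primary. It vanishes identically for $n\leq2r(k+1)$, when there are fewer legs than rows, so the bound in (ii) is exact. For $k=1$ equation \eqref{eq:NMHV} is much shorter and takes effect at lower multiplicity. The lowest level at which a KZ-type null state exists for given $k$ remains open. We have also not treated contact terms at singular kinematics, which would have to be controlled in order to Mellin transform the equations to the conformal basis.

\end{document}
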